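\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ff}{\mathbb{II}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Horseshoes from the diameter]{The diameter of a generic convex body has a transverse homoclinic billiard orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bessa, Del Magno, Lopes Dias, Gaiv\~ao and Torres that billiards in generic smooth convex bodies, in any dimension, have a nontrivial hyperbolic basic set. The $C^2$-open set of bodies that we obtain is dense in the $C^\infty$-topology, and not only in the $C^2$-topology.
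\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a particle that travels along straight lines inside a convex body of $\Rr^{d+1}$, $d\geq1$, and bounces elastically off the boundary. The billiard map takes each chord of its path to the next one. In this note we show that two explicit small deformations of the body are enough to make this map chaotic on an invariant set.

A convex body is called smooth if it is bounded by the image of a $C^\infty$ embedding of the $d$-sphere. The $C^r$-topologies on bodies are those of the embeddings.

Let $f$ be a diffeomorphism. A compact invariant set $\Lambda$ is \emph{hyperbolic} if the tangent bundle over $\Lambda$ is the direct sum of two continuous invariant subbundles, one uniformly contracted by an iterate of $f$ and the other by an iterate of $f^{-1}$. It is a \emph{nontrivial hyperbolic basic set} if, in addition, it is infinite, has a dense orbit, and equals $\bigcap_{n\in\Zz}f^n(\bar V)$ for some open set $V\supset\Lambda$.

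\begin{theorem}\label{main thm}
For every $d\geq1$, the billiard map has a nontrivial hyperbolic basic set for all bodies in a $C^2$-open and $C^\infty$-dense subset of the smooth convex bodies of $\Rr^{d+1}$.
\end{theorem}

A $C^\infty$-dense set is $C^2$-dense, so this contains the main theorem of Bessa, Del Magno, Lopes Dias, Gaiv\~ao and Torres~\cite[Theorem 1.1]{BDLGT}. The standard properties of basic sets~\cite[Chapter 18]{KH} give the usual consequence.

\begin{corollary}
For a $C^2$-open and $C^\infty$-dense set of smooth convex bodies, the billiard map has positive topological entropy, and the number $P_n$ of its orbits of period $n$ satisfies $\limsup_{n\to\infty}\frac1n\log P_n>0$.
\end{corollary}

A \emph{diameter} of a body is a chord of maximal length. Bouncing along it gives an orbit of period two, and we call the diameter hyperbolic if this orbit is. Theorem~\ref{main thm} is obtained from the following two statements, in which $\BB$ denotes the set of smooth convex bodies with positive definite second fundamental form.

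\begin{theorem}\label{thm: diameter}
Every body in $\BB$ is a $C^\infty$-limit of bodies in $\BB$ whose diameter is unique and hyperbolic.
\end{theorem}

\begin{theorem}\label{thm: homoclinic}
Every body in $\BB$ whose diameter is unique and hyperbolic is a $C^\infty$-limit of bodies in $\BB$ for which the same orbit of period two is hyperbolic and has a transverse homoclinic point.
\end{theorem}

The homoclinic orbit comes from a parity obstruction. A longest inscribed polygon with many sides follows the diameter most of the time, but if the number of sides is odd it must leave the diameter somewhere. This excursion survives as the number of sides tends to infinity. Hyperbolicity and transversality both come from one inequality, Lemma~\ref{lem: shaving}. It describes the effect of pushing the boundary inwards while keeping fixed the reflection points of a length-maximizing trajectory.

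The proof in~\cite{BDLGT} adapts the strategy of Contreras~\cite{Contreras} for geodesic flows, and treats separately the cases with and without elliptic orbits of large period. It requires billiard versions of the Klingenberg--Takens theorem and of Franks' lemma, generic properties and infinitude of periodic orbits, Birkhoff normal forms, the theory of twist maps, and a symplectic version of Ma\~n\'e's theorem on stable hyperbolicity. None of these is used here. From dynamics we need only the stable manifold theorem and the Birkhoff--Smale theorem.

For $d=1$, generic existence of horseshoes was proved in~\cite{Cheng,DOP} (see also~\cite{XZ}), and recently for analytic tables in~\cite{BFLS}. For $d\geq2$, orbits homoclinic to the diameter were studied in~\cite{DFR,BDR} for bodies close to ellipsoids. The work closest to ours in method is that of Contreras and Mazzucchelli~\cite{CM}, who turn a minimal closed geodesic into a hyperbolic one with a transverse homoclinic orbit by a $C^\infty$-small change of the metric.

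The individual ideas also have a history. Longest inscribed polygons go back to Birkhoff~\cite{Birkhoff}. Connecting orbits are obtained as limits of extremals in the work of Morse~\cite{Morse} and in Aubry--Mather theory~\cite{Bangert}; see Bolotin~\cite{Bolotin} for several degrees of freedom. Maximizing orbits of multidimensional billiards, and their second variation, were studied by Bialy~\cite{Bialy}. The link between second variation and hyperbolicity appears in~\cite{AMB}. Our deformation is the billiard analogue of adding a potential that vanishes quadratically along a minimizer, as done by Ma\~n\'e~\cite{Mane} and by Contreras and Iturriaga~\cite{CI}. Creating transversality by changing the curvature at a reflection point is due to Donnay~\cite{Donnay}, and is also used in~\cite{BDLGT}. Our contribution is to combine these ideas for billiards in any dimension, with parity in the role played elsewhere by a rotation number or a homology class.

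Section~\ref{sec: billiard} fixes the notation and recalls the second variation of length. In section~\ref{sec: proof} we deduce Theorem~\ref{main thm} from Theorems~\ref{thm: diameter} and~\ref{thm: homoclinic}. The perturbation lemma is in section~\ref{sec: shaving}, and the two theorems are proved in sections~\ref{sec: diameter} and~\ref{sec: homoclinic}.

\section{Billiard map}\label{sec: billiard}

The material in this section is standard.

\subsection{Smooth convex bodies}\label{sec: bodies}

Let $S$ be the $d$-sphere and let $\XX$ be the set of $C^\infty$ embeddings $\phi\colon S\to\Rr^{d+1}$ whose image $\Gamma$ bounds a convex body $Q$. We write $N$ for the inward unit normal of $\Gamma$ and $\ff(p)(\xi,\eta)=-\langle DN(p)\xi,\eta\rangle$ for the second fundamental form. The subset $\BB\subset\XX$ where $\ff$ is everywhere positive definite is $C^2$-open, and its bodies are strictly convex.

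The set $\BB$ is also $C^\infty$-dense in $\XX$. Indeed, place the origin in the interior of $Q$, and let $\rho$ be the convex, positively $1$-homogeneous function equal to $1$ on $\Gamma$. For $\eps>0$ the embedding $\phi/(1+\eps\|\phi\|)$ parametrizes the level set $\{\rho+\eps\|\cdot\|=1\}$. It belongs to $\BB$ because the Hessian of the Euclidean norm is positive on all non-radial vectors.

\subsection{The billiard map}\label{sec: map}

Let $\phi\in\BB$. As phase space we take the $2d$-manifold of oriented chords
$$
M=\{(p,q)\in\Gamma\times\Gamma\colon p\neq q\}.
$$
Put $v(p,q)=(q-p)/\|q-p\|$. By strict convexity, this vector points strictly inwards at $p$ and strictly outwards at $q$. Thus $(p,q)\mapsto(p,v(p,q))$ identifies $M$ with the interior of the usual phase space of inward unit vectors. The billiard map is $f(p,q)=(q,r)$, where $r\neq q$ is determined by the reflection law
\begin{equation}\label{eq: reflection}
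v(p,q)-v(q,r)\perp T_q\Gamma .
\end{equation}
The chord $(q,r)$ is transverse to $\Gamma$ at both ends, so the implicit function theorem applies to~\eqref{eq: reflection} in the variable $r$, and likewise in $p$. Hence $f$ is a diffeomorphism of $M$. Written on $S$, equation~\eqref{eq: reflection} involves only $\phi$ and $D\phi$. Therefore, once $M$ is identified with $S\times S$ minus the diagonal, a $C^2$-small change of $\phi$ produces a change of $f$ that is $C^1$-small on compact sets.

A \emph{trajectory} is a sequence $(p_n)_{n\in\Zz}$ in $\Gamma$ with $(p_n,p_{n+1})=f^n(p_0,p_1)$ for all $n$. Along a trajectory we set
$$
\tau_n=\|p_{n+1}-p_n\|,\qquad v_n=v(p_n,p_{n+1}),\qquad c_n=\langle v_n,N(p_n)\rangle>0,
$$
so that $v_{n-1}-v_n=-2c_nN(p_n)$. We denote by $\Pi_n$ the orthogonal projection onto $v_n^\perp$.

\subsection{The second variation of length}

A \emph{field} along a trajectory is a sequence of vectors $\xi_n\in T_{p_n}\Gamma$. It is a \emph{Jacobi field} if
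$$
(\xi_n,\xi_{n+1})=Df^n(p_0,p_1)\,(\xi_0,\xi_1),\qquad n\in\Zz .
$$
For fields $\xi$ and $\eta$, with $\eta$ finitely supported, define
\begin{equation}\label{eq: H}
H(\xi,\eta)=\sum_{n\in\Zz}\left(\frac{\langle \Pi_n(\xi_{n+1}-\xi_n),\eta_{n+1}-\eta_n\rangle}{\tau_n}-2c_n\,\ff(p_n)(\xi_n,\eta_n)\right).
\end{equation}
An arbitrary sequence $(p_n)_{n\in\Zz}$ in $\Gamma$ is \emph{maximizing} if, for all $i<j$, the length $\sum_{n=i}^{j-1}\|p_{n+1}-p_n\|$ cannot be increased by replacing $p_{i+1},\dots,p_{j-1}$ with other points of $\Gamma$.

\begin{lemma}\label{lem: variation}
A maximizing sequence is a trajectory, and along it $H(\eta,\eta)\leq0$ for every finitely supported $\eta$. Along any trajectory, $H(\xi,\eta)=0$ for every Jacobi field $\xi$ and every finitely supported $\eta$.
\end{lemma}

\begin{proof}
In a maximizing sequence, $p_n$ maximizes $q\mapsto\|q-p_{n-1}\|+\|p_{n+1}-q\|$ on $\Gamma$. Since $\Gamma$ is not contained in a segment, the maximum exceeds $\|p_{n+1}-p_{n-1}\|$, and so $p_n\neq p_{n\pm1}$. The function is then smooth at $p_n$, and the vanishing of its derivative is~\eqref{eq: reflection}.

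Now take any trajectory. Let $p_n(t)$ be curves in $\Gamma$ with $p_n(0)=p_n$ and $\dot p_n(0)=\xi_n$. Let $\eta_n(t)\in T_{p_n(t)}\Gamma$ be smooth in $t$, with $\eta_n(0)=\eta_n$, and identically zero for all but finitely many $n$. Consider
$$
G(t)=\sum_n\langle v_n(t),\eta_{n+1}(t)-\eta_n(t)\rangle=\sum_n\langle v_{n-1}(t)-v_n(t),\eta_n(t)\rangle .
$$
At $t=0$ we have $\dot v_n=\Pi_n(\xi_{n+1}-\xi_n)/\tau_n$ and $\langle N(p_n),\dot\eta_n\rangle=\ff(p_n)(\xi_n,\eta_n)$. Hence
$$
\dot G(0)=\sum_n\langle\dot v_n,\eta_{n+1}-\eta_n\rangle+\sum_n\langle v_{n-1}-v_n,\dot\eta_n\rangle=H(\xi,\eta).
$$
If $\xi$ is a Jacobi field, we can choose $(p_n(t))$ to be a trajectory for every $t$, and then $G\equiv0$ by~\eqref{eq: reflection}. If $\xi=\eta$, we can move only finitely many points and choose $\eta_n(t)=\dot p_n(t)$. Then $G$ is the first derivative of the length, so $H(\eta,\eta)$ is the second derivative, which is nonpositive at a maximum.
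\end{proof}

\subsection{Transverse homoclinic points}\label{sec: smale}

Let $O$ be a hyperbolic periodic orbit of a diffeomorphism $g$. By the stable manifold theorem~\cite[Section 6.2]{KH}, the points whose forward (respectively, backward) iterates tend to $O$ form an immersed submanifold $W^s(O)$ (respectively, $W^u(O)$). Its tangent vectors tend to zero under forward (respectively, backward) iteration. The two manifolds have complementary dimensions, and their compact pieces depend continuously on $g$ in the $C^1$-topology.

A point outside $O$ where they meet transversely is a \emph{transverse homoclinic point} of $O$. By the continuity just recalled, the existence of such a point persists under perturbations of $g$ that are $C^1$-small on compact sets.

\begin{theorem}[Birkhoff--Smale, see {\cite{Smale}, \cite[Section 6.5]{KH}, \cite{Robinson}}]\label{thm: smale}
If a hyperbolic periodic orbit of a diffeomorphism $g$ has a transverse homoclinic point, then $g$ has a nontrivial hyperbolic basic set.
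\end{theorem}

\begin{remark}
This theorem is often stated for an iterate of $g$, so we recall the usual argument for $g$ itself. The union $K$ of the periodic and the homoclinic orbit is a countable compact hyperbolic set. Cover it by finitely many open sets with disjoint compact closures, so small that the orbits staying in these closures form a hyperbolic set and are determined by their itineraries. Let $\Sigma_k$ be the subshift of finite type whose allowed words of length $k$ are those in the homoclinic itinerary. It is infinite, and it is transitive because that itinerary begins and ends by repeating the same cycle. For large $k$, each element of $\Sigma_k$ is the itinerary of a fine pseudo-orbit in $K$, hence by shadowing of a true orbit in the open sets. These orbits form a locally maximal hyperbolic set conjugate to $\Sigma_k$.
\end{remark}

\section{Proof of Theorem~\ref{main thm}}\label{sec: proof}

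Let $\UU$ be the set of $\phi\in\BB$ whose billiard map has a hyperbolic periodic orbit with a transverse homoclinic point. By sections~\ref{sec: map} and~\ref{sec: smale}, $\UU$ is $C^2$-open in $\BB$. By Theorems~\ref{thm: diameter} and~\ref{thm: homoclinic}, it is $C^\infty$-dense in $\BB$. By section~\ref{sec: bodies}, it is therefore $C^2$-open and $C^\infty$-dense in $\XX$. Theorem~\ref{thm: smale} provides a nontrivial hyperbolic basic set for every body in $\UU$.\qed

\section{Perturbing the body along a maximizing trajectory}\label{sec: shaving}

Given $\phi\in\BB$ and a smooth function $\psi\colon\Gamma\to[0,\infty)$, we push the boundary inwards by setting
\begin{equation}\label{eq: perturbation}
\phi_\eps=(\id+\eps\psi N)\circ\phi,\qquad\eps>0 .
\end{equation}
As $\eps\to0$ we have $\phi_\eps\to\phi$ in the $C^\infty$-topology, so $\phi_\eps\in\BB$ for small $\eps$. The objects attached to $\phi_\eps$ carry the subscript $\eps$. At a zero $p$ of $\psi$ we have $D\psi(p)=0$, and the Hessian $D^2\psi(p)$ is well defined and positive semidefinite.

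\begin{lemma}\label{lem: shaving}
Let $(p_n)$ be a maximizing sequence of $\phi$, and suppose that $\psi(p_n)=0$ for all $n$. For every small $\eps>0$, the sequence $(p_n)$ is a trajectory of $\phi_\eps$, and every Jacobi field $\xi$ of $\phi_\eps$ along it satisfies
\begin{equation}\label{eq: key}
2\eps\sum_{|n|\leq k}c_n\,D^2\psi(p_n)(\xi_n,\xi_n)\leq\frac{\|\xi_k\|\,\|\xi_{k+1}\|}{\tau_k}+\frac{\|\xi_{-k-1}\|\,\|\xi_{-k}\|}{\tau_{-k-1}}
\end{equation}
for all $k\geq1$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a curve in $\Gamma$ with $\gamma(0)=p_n$ and $\dot\gamma(0)=u$. Its image under $\id+\eps\psi N$ has the same position and velocity at time $0$, and acceleration $\ddot\gamma(0)+\eps D^2\psi(p_n)(u,u)N(p_n)$. So $\Gamma_\eps$ passes through $p_n$ with the same tangent space and normal as $\Gamma$, and
$$
\ff_\eps(p_n)=\ff(p_n)+\eps D^2\psi(p_n).
$$
In particular, $(p_n)$ is a trajectory of $\phi_\eps$ with the same $\tau_n$, $c_n$ and $\Pi_n$.

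Put $\eta_n=\xi_n$ for $|n|\leq k$ and $\eta_n=0$ otherwise. By~\eqref{eq: H}, the left side of~\eqref{eq: key} equals $H(\eta,\eta)-H_\eps(\eta,\eta)$. Lemma~\ref{lem: variation} gives $H(\eta,\eta)\leq0=H_\eps(\xi,\eta)$, so the left side is at most $H_\eps(\xi-\eta,\eta)$. The fields $\xi-\eta$ and $\eta$ have disjoint supports, and only two terms of~\eqref{eq: H} remain:
$$
H_\eps(\xi-\eta,\eta)=-\frac{\langle \Pi_k\xi_{k+1},\xi_k\rangle}{\tau_k}-\frac{\langle \Pi_{-k-1}\xi_{-k-1},\xi_{-k}\rangle}{\tau_{-k-1}} .
$$
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm: diameter}}\label{sec: diameter}

Let $\phi\in\BB$, let $a,b$ be the endpoints of a diameter, and put $\ell=\|a-b\|$. The alternating sequence $\dots,a,b,a,b,\dots$ is maximizing, with $\tau_n=\ell$ and $c_n=1$. Apply~\eqref{eq: perturbation} with
$$
\psi(q)=\|q-a\|^2\,\|q-b\|^2
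$$
and $\eps>0$ small. All points of $\Gamma_\eps$ other than $a$ and $b$ lie in the interior of $Q$. A segment in $Q$ with an interior endpoint can be prolonged in $Q$, so it is shorter than $\ell$. Hence $[a,b]$ is the only diameter of $\phi_\eps$.

Suppose that $Df_\eps^2(a,b)$ has an eigenvalue of modulus one. Then the orbit of some real vector under this linear map is bounded and bounded away from zero. This orbit defines a bounded Jacobi field $\xi$ of $\phi_\eps$ with $\sum_n\|\xi_n\|^2=\infty$. But $D^2\psi(u,u)=2\ell^2\|u\|^2$ at $a$ and at $b$, so~\eqref{eq: key} gives
$$
4\eps\ell^2\sum_{|n|\leq k}\|\xi_n\|^2\leq\frac2\ell\,\sup_n\|\xi_n\|^2
$$
for all $k$, a contradiction. Thus the diameter of $\phi_\eps$ is hyperbolic.\qed

\section{Proof of Theorem~\ref{thm: homoclinic}}\label{sec: homoclinic}

Let $\phi\in\BB$ have a unique diameter $[a,b]$, of length $\ell$, and suppose that the orbit $O=\{(a,b),(b,a)\}$ is hyperbolic.

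\subsection{Polygons with an odd number of sides}

\begin{lemma}\label{lem: odd}
There is a maximizing sequence $(p_n)$ such that $(p_0,p_1)\notin O$ and $(p_n,p_{n+1})$ tends to $O$ as $n\to\pm\infty$.
\end{lemma}

\begin{proof}
For $k\geq1$, choose a closed polygon of maximal perimeter among those with $2k+1$ vertices on $\Gamma$, repetitions allowed. List its vertices as a $(2k+1)$-periodic sequence $(p^k_n)_{n\in\Zz}$. The competitor with vertices $a,b,a,\dots,b,a$ has perimeter $2k\ell$. Therefore
\begin{equation}\label{eq: deficit}
\sum_{|n|\leq k}\left(\ell-\|p^k_{n+1}-p^k_n\|\right)\leq\ell,
\end{equation}
and every term of this sum is nonnegative.

Let $\sigma(q)=\|q-a\|-\|q-b\|$. The sign of $\sigma$ cannot alternate all the way around a polygon with an odd number of vertices. After shifting the indices, which preserves~\eqref{eq: deficit}, we may assume that
\begin{equation}\label{eq: parity}
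\sigma(p^k_0)\,\sigma(p^k_1)\geq0 .
\end{equation}

By compactness, along a subsequence of $k$ we have $p^k_n\to p_n$ for every $n$. Fix $i<j$. When $2k+1>j-i$, no replacement of $p^k_{i+1},\dots,p^k_{j-1}$ lengthens the path $p^k_i,\dots,p^k_j$, since it would lengthen the polygon. This property passes to the limit, so $(p_n)$ is maximizing. Since $\sigma(a)\sigma(b)<0$, the limit of~\eqref{eq: parity} shows that $(p_0,p_1)\notin O$.

Finally, \eqref{eq: deficit} gives $\sum_{n\in\Zz}(\ell-\tau_n)\leq\ell$, so $\tau_n\to\ell$ as $n\to\pm\infty$. As the diameter is unique, every accumulation point of $(p_n,p_{n+1})$ in $\Gamma\times\Gamma$ belongs to $O$.
\end{proof}

\subsection{Transverse homoclinic intersections}

Let $(p_n)$ be given by Lemma~\ref{lem: odd}. It is a trajectory by Lemma~\ref{lem: variation}. Since $O$ is invariant, none of its chords is in $O$, and so $\tau_n<\ell$ for all $n$.

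We cannot have $p_i=p_j\in\{a,b\}$ with $j-i$ positive and even, for bouncing along the diameter would give a longer path from $p_i$ to $p_j$. Hence $p_n\in\{a,b\}$ for at most four indices $n$. After a shift we may assume that $p_0,p_1\notin\{a,b\}$.

The set $Z=\{p_n\colon n\in\Zz\}\cup\{a,b\}$ accumulates only at $a$ and $b$, so $p_0$ and $p_1$ are distinct isolated points of $Z$. Choose a smooth $\psi\geq0$ such that
$$
\psi(q)=\|q-p_i\|^2\quad\text{for $q$ near $p_i$},\qquad i=0,1,
$$
and $\psi=0$ on a neighbourhood of $Z\setminus\{p_0,p_1\}$. Apply~\eqref{eq: perturbation} with $\eps>0$ small. The boundary is unchanged near $a$ and $b$, so $O$ is a hyperbolic periodic orbit of $f_\eps$. By Lemma~\ref{lem: shaving}, $(p_n)$ is a trajectory of $\phi_\eps$. Thus the point $z=(p_0,p_1)\notin O$ lies in $W^s_\eps(O)\cap W^u_\eps(O)$.

Let $(\xi_0,\xi_1)\in T_zW^s_\eps(O)\cap T_zW^u_\eps(O)$, and let $\xi$ be the Jacobi field of $\phi_\eps$ that it generates. Then $\xi_n\to0$ and $\tau_n\to\ell$ as $n\to\pm\infty$, so the right side of~\eqref{eq: key} tends to zero as $k\to\infty$. All terms on the left side are nonnegative. Keeping those with $n=0$ and $n=1$, we obtain
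$$
4\eps\left(c_0\|\xi_0\|^2+c_1\|\xi_1\|^2\right)\leq0,
$$
that is, $(\xi_0,\xi_1)=0$. The two tangent spaces have complementary dimensions, so $z$ is a transverse homoclinic point of $O$ for every small $\eps>0$.\qed

\end{document}
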